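\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\op}{Op}
\def\Gh{{\widehat G}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\D{\mathbb D}
\def\F{\mathscr F}
\def\B{\mathscr B}
\def\Q{\mathscr Q}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\def\jp#1{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Endpoint multipliers on compact Lie groups]
{Endpoint $L^p$ Fourier multipliers on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"ormander--Mikhlin theorems for matrix-valued symbols on a compact Lie group of dimension $n$ at the critical order of smoothness. Order $n/2$ with a logarithmic gain of exponent $b$ guarantees weak type $(1,1)$ if and only if $b>1/2$. For $1<p<2$, $s=n(1/p-1/2)$ and $q>n/s$, a localised $B^s_{q,v}$ condition guarantees $L^p$-boundedness if and only if $v\le p$, and weak type $(p,p)$ if and only if $v\le p'$. The argument also improves Seeger's Euclidean endpoint condition $v=1$.
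\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how much smoothness the symbol of a left-invariant operator on a compact Lie group $G$ needs for the operator to be of weak type $(1,1)$, of weak type $(p,p)$, or bounded on $L^p(G)$. Throughout $n=\dim G\ge1$, and symbols are not assumed to be central.

After the work of Coifman and G.~Weiss \cite{CW} on $\mathrm{SU}(2)$ and of N.~Weiss \cite{W} on central multipliers, a Mikhlin theorem on all compact Lie groups was found by Ruzhansky and Wirth \cite[Theorem 2.1]{RW}. They obtain weak type $(1,1)$ and $L^p$-boundedness for $1<p<\infty$ from bounds on the differences of the symbol up to the smallest even order exceeding $n/2$. Fischer \cite{Fi} replaced this by a Sobolev condition of any real order $s>n/2$, so that $[n/2]+1$ differences suffice, and showed that the threshold $n/2$ cannot be lowered. An extension to Triebel--Lizorkin spaces is given in \cite{CR}. These results do not reach the critical order.

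More is known on $\R^n$. For $1<p<2$ the critical order is $s=n(1/p-1/2)$, see \cite{CT,GHHN}, and Sobolev conditions of this order do not imply $L^p$-boundedness \cite{Sl}. Endpoint results on Hardy spaces go back to Baernstein and Sawyer \cite{BS}. Seeger proved that a localised $B^s_{q,1}$ condition gives an $L^p\to L^{p,2}$ bound if $q=n/s$ \cite{Se88}, and $L^p$-boundedness if $q>n/s$ \cite{Se90}. As far as we know, the latter is still the best Besov condition for general multipliers on the critical line; see \cite{BRS}, which also discusses versions built on multiplier norms. For \emph{radial} multipliers and a restricted range of $p$, Lee, Rogers and Seeger \cite{LRS} obtained $L^p\to L^{p,v}$ bounds from $B^s_{2,v}$ conditions for all $p\le v\le\infty$. Kim \cite{Kim} extended this to spectral multipliers on compact manifolds.

Our first result, Theorem \ref{thm:1}, gives the conclusions of \cite{RW} and \cite{Fi} at order exactly $n/2$, with a logarithmic correction whose exponent is optimal. Its hypothesis is strictly weaker than theirs. Theorem \ref{thm:2} treats a single $p\in(1,2)$ at its own critical order: a $B^s_{q,v}$ condition with $q>n/s$ yields an $L^p\to L^{p,r}$ bound, $r\ge p$, precisely when $v\le\min\{r,p'\}$. Thus the index $1$ in Seeger's condition can be raised to $p$ and no further. The restriction $v\le p'$ has no counterpart in the radial results. Both theorems are sharp on every compact Lie group. As applications, $n/2$ differences give boundedness on all $L^p$, $1<p<\infty$, when $n$ is even, and first order differences give weak type $(6/5,6/5)$ on $\mathrm{SU}(2)$.

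The proofs borrow several ideas. Decomposing a multiplier in both frequency and space is standard, see \cite{Se90,BRS}. Estimating part of the bad Calder\'on--Zygmund function in $L^2$ is due to C.~Fefferman \cite{Fe} and was developed by Christ \cite{Ch88}. For $p>1$ we combine a variant of the Davis decomposition \cite{Da}, a weighted Cauchy--Schwarz argument from martingale theory \cite{Ga}, and the heavy path decomposition of a tree \cite{ST}. The counterexamples use random Fourier series and the Rudin--Shapiro sequence \cite{Ru}.

The results are stated in Section \ref{sec:results}. Section \ref{sec:proofs} contains the proofs of the estimates, Section \ref{sec:sharp} shows their sharpness, and Section \ref{sec:appl} applies them to Sobolev conditions and to differences of integer order.

\section{Multiplier theorems at the critical order}\label{sec:results}

We follow the notation of \cite{RW}. Haar measure is normalised by $|G|=1$, and
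\[
\F f(\xi)=\widehat f(\xi)=\int_G f(x)\xi(x)^*\dd x,\qquad [\xi]\in\Gh .
\]
Let $d_\xi$ be the degree of $\xi$, let $\lambda_\xi^2$ be the corresponding eigenvalue of the positive bi-invariant Laplacian $\mathcal L$, and put $\jp\xi=\max\{1,\lambda_\xi\}$. A left-invariant operator $A=\op(\sigma_A)$ acts by $Af=f*\F^{-1}\sigma_A$, that is, $\widehat{Af}=\sigma_A\widehat f$. Operator bounds are understood as a priori inequalities for trigonometric polynomials. We write $L^{p,r}$ for the Lorentz spaces and use the Schatten norms
\[
\|\sigma\|_{\ell^q}=\Big(\sum_{[\xi]\in\Gh}d_\xi\trace|\sigma(\xi)|^q\Big)^{1/q},\qquad
\|\sigma\|_{\ell^\infty}=\sup_{[\xi]\in\Gh}\|\sigma(\xi)\|_{\rm op}.
\]

Fix a finite set $\Delta_0$ of irreducible representations whose direct sum is faithful. Let $z(x)=(z_1(x),\dots,z_\nu(x))$ list the entries of the matrices $\xi(x)-\mathrm I$, $\xi\in\Delta_0$. The difference operators are $\D^\alpha=\F z^\alpha\F^{-1}$, and the Mikhlin condition of order $N$ reads
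\begin{equation}\label{eq:mikhlin}
\|\D^\alpha\sigma_A(\xi)\|_{\rm op}\le C\jp\xi^{-|\alpha|},\qquad |\alpha|\le N,\quad[\xi]\in\Gh .
\end{equation}
Put $\rho=|z|/\max|z|$ and $\triangle=\F\rho^2\F^{-1}$. This is a version of the second order difference introduced in \cite{RW}. On the torus, with the standard characters as $\Delta_0$, it is a multiple of the discrete Laplacian.

We measure smoothness by the dyadic spectral blocks of $\triangle$, as in the definition of Besov spaces. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. Let $\psi_0=\varphi$ and $\psi_j(t)=\varphi(2^{-j}t)-\varphi(2^{1-j}t)$ for $j\ge1$. For a symbol $\sigma$ and $j,l\ge0$ define
\begin{equation}\label{eq:omega}
K_j=\F^{-1}[\psi_j(\lambda_\xi)\sigma],\qquad K_{j,l}=\psi_l(2^j\rho)K_j,\qquad
\omega^q_{j,l}(\sigma)=2^{-jn/q}\|\widehat K_{j,l}\|_{\ell^q}.
\end{equation}
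Thus $\widehat K_{j,l}=\psi_l(2^j\sqrt\triangle)[\psi_j(\lambda_\xi)\sigma]$, and $\omega^q_{j,l}$ measures the oscillation of $\sigma$ on the shell $\jp\xi\approx2^j$ at relative scale $2^{-l}$. Since $\rho\le1$, it vanishes for $l>j$. Smoothness of order $s$ corresponds to decay like $2^{-ls}$, and we let $\B^s_{q,v}$ be the space of symbols with
\[
\|\sigma\|_{\B^s_{q,v}}=\sup_{j\ge0}\big\|\big(2^{ls}\omega^q_{j,l}(\sigma)\big)_{l\ge0}\big\|_{\ell^v}<\infty .
\]
By Lemma \ref{lem:diff} below, \eqref{eq:mikhlin} implies $\sigma_A\in\B^N_{q,q}$ for all $2\le q\le\infty$.

\begin{thm}\label{thm:1}
Let $2<q\le\infty$, let $(a_l)_{l\ge0}$ be non-negative, and consider left-invariant operators $A$ such that, for some constant $C$,
\begin{equation}\label{eq:cond1}
\omega^q_{j,l}(\sigma_A)\le C\,2^{-ln/2}a_l\qquad\text{for all }j,l\ge0 .
\end{equation}
\begin{enumerate}
\item Every such $A$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$, provided that
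\begin{equation}\label{eq:dini}
\sum_{N=1}^\infty\frac1N\Big(\sum_{l\ge N}a_l^2\Big)^{1/2}<\infty .
\end{equation}
\item If $(a_l)$ is non-increasing and $\sum a_l^2=\infty$, then some such $A$ is not of weak type $(1,1)$.
\end{enumerate}
In particular, for $a_l=(1+l)^{-b}$, condition \eqref{eq:cond1} implies weak type $(1,1)$ if and only if $b>1/2$.
\end{thm}

\begin{thm}\label{thm:2}
Let $1<p<2$, $s=n(\frac1p-\frac12)$, $\frac ns<q\le\infty$, $p\le r\le\infty$ and $1\le v\le\infty$. Every operator with symbol in $\B^s_{q,v}$ is bounded from $L^p(G)$ to $L^{p,r}(G)$ if and only if
\[
v\le\min\{r,p'\}.
\]
In that case $\|Af\|_{L^{p,r}}\le C\|\sigma_A\|_{\B^s_{q,v}}\|f\|_{L^p}$. In particular, symbols in $\B^s_{q,p}$ give bounded operators on $L^p(G)$ and $L^{p'}(G)$, and symbols in $\B^s_{q,p'}$ give operators of weak type $(p,p)$.
\end{thm}

\begin{rem}
a) A symbol satisfying the hypothesis of \cite[Theorem 2.1]{RW}, or the Sobolev condition of \cite{Fi}, satisfies \eqref{eq:cond1} for some $q>2$ with exponentially decaying $a_l$. Theorem \ref{thm:1} covers strictly more symbols; see Section \ref{sec:appl}.

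b) Theorem \ref{thm:2} does not extend to $p=1$: even $\B^{n/2}_{q,1}$ does not imply weak type $(1,1)$, see Section \ref{sec:random}. This is why \eqref{eq:cond1} uses a majorant independent of $j$.

c) The two parts of Theorem \ref{thm:1} leave a gap at the level of iterated logarithms, which we do not close. We also do not treat the borderline exponent $q=n/s$.
\end{rem}

On the logarithmic scale we obtain the following companion to Theorem \ref{thm:1}.

\begin{cor}\label{cor:log}
Let $p,s,q$ be as in Theorem \ref{thm:2} and let $b\ge0$. The condition $\omega^q_{j,l}(\sigma_A)\le C2^{-ls}(1+l)^{-b}$ implies $L^p$-boundedness if and only if $b>1/p$. It implies weak type $(p,p)$ if and only if $b>1/p'$.
\end{cor}

For differences of integer order the theorems give the next statement. Its case $N>n/2$ is known from \cite{Fi}.

\begin{cor}\label{cor:int}
Assume that $\sigma_A$ satisfies \eqref{eq:mikhlin} for some $N\ge1$.
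\begin{enumerate}
\item $A$ is bounded on $L^p(G)$ whenever $1<p<\infty$ and $|\frac1p-\frac12|<\frac Nn$. For $N\ge n/2$ this includes all $1<p<\infty$.
\item $A$ is of weak type $(1,1)$ if $N>n/2$. This can fail for $N=n/2$ on every group of even dimension.
\item If $n/4<N<n/2$, then $A$ is of weak type $(p,p)$ at the endpoint $\frac1p=\frac12+\frac Nn$.
\end{enumerate}
\end{cor}

\begin{expl}
On $\mathrm{SU}(2)$, condition \eqref{eq:mikhlin} with $N=1$ gives weak type $(6/5,6/5)$ and $L^p$-boundedness for $6/5<p<6$. On $\mathrm{SU}(3)$, boundedness for all $1<p<\infty$ follows from $N=4$, whereas \cite{RW} uses $N=6$ and \cite{Fi} uses $N=5$.
\end{expl}

\section{Proofs}\label{sec:proofs}

We first collect standard tools and estimate the pieces \eqref{eq:omega}. Theorem \ref{thm:1}(1) then follows from a Calder\'on--Zygmund decomposition. The estimate in Theorem \ref{thm:2} is reduced to an inequality on the tree of dyadic cubes.

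\subsection{Dyadic cubes and spectral cut-offs}\label{sec:tools}
The function $d(x,y)=\rho(y^{-1}x)$ is a multiple of $|z(x)-z(y)|$, and $z$ is a smooth embedding. Hence $d$ is a bi-invariant metric, locally comparable to the Riemannian distance, and balls of radius $t\le1$ have measure $\approx t^n$. We denote the Hardy--Littlewood maximal operator by $M$.

By \cite{Ch90} there are partitions $\Q_k$, $k\ge0$, of $G$ up to a null set, each refining the previous one, such that every $Q\in\Q_k$ has diameter $\lesssim2^{-k}$ and measure $\approx2^{-kn}$. To get the ratio $2$ we repeat generations if necessary, and a cube always carries its generation $k(Q)$ as a label. For $Q\in\Q_k$ let $Q^*=\{x:d(x,Q)\le2^{2-k}\}$. Then $|Q^*|\lesssim|Q|$, and the sets $Q^*$ of one generation have bounded overlap.

Let $P_j=\psi_j(\sqrt{\mathcal L})$, $P_{-1}=0$ and $\tilde P_j=P_{j-1}+P_j+P_{j+1}$, so that $\tilde P_jP_j=P_j$. These operators commute with all left-invariant operators. Let $\Psi_j$, $\tilde\Psi_j$ and $\Phi_j$ be the kernels of $P_j$, $\tilde P_j$ and $\varphi(2^{-j}\sqrt{\mathcal L})$. We use the standard estimates (see \cite{FMV,GM})
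\begin{equation}\label{eq:kernel}
|\Phi_j|+2^{-j}|\nabla\Phi_j|\le C_N2^{jn}(1+2^j\rho)^{-N}\qquad\text{for all }N,
\end{equation}
which then also hold for $\Psi_j$ and $\tilde\Psi_j$. The Littlewood--Paley inequality \cite{FMV} and the Fefferman--Stein maximal inequality give
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_j(M\tilde P_jf)^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\qquad1<p<\infty .
\end{equation}
We also use Weyl's law $\sum_{\lambda_\xi\le R}d_\xi^2\sim cR^n$, H\"older's inequality and complex interpolation for the norms $\ell^q$, and the Hausdorff--Young inequality $\|\widehat f\|_{\ell^{u'}}\le\|f\|_u$ for $1\le u\le2$, see \cite{Ku}.

\subsection{Difference operators and smoothness}\label{sec:diff}
The finite Leibniz rule from \cite[Section 3.3]{RW} states that
\begin{equation}\label{eq:leibniz}
\D^\alpha(\sigma\tau)=\sum_{|\beta|,|\gamma|\le|\alpha|\le|\beta|+|\gamma|}C_{\alpha\beta\gamma}(\D^\beta\sigma)(\D^\gamma\tau).
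\end{equation}
Differences are also \emph{local}: $\D^\alpha\sigma(\xi)$ depends only on the values $\sigma(\eta)$ with $\jp\eta\approx\jp\xi$, the constants depending on $\alpha$. Indeed, if $\xi$ occurs in $\xi_0\otimes\eta$, then $|\lambda_\xi-\lambda_\eta|\le\lambda_{\xi_0}$. This is the triangle inequality applied to $\lambda_\xi|w|=(\sum_i|\mathrm d\xi(X_i)w|^2)^{1/2}$, where $(X_i)$ is an orthonormal basis of the Lie algebra $\mathfrak g$.

For $0<\eps\le1$, call $\chi$ an \emph{$\eps$-bump} if it is supported in $\{\rho\le C\eps\}$ and its derivatives of order $N$ are bounded by $C_N\eps^{-N}$ for all $N\ge0$, with constants independent of $\eps$. Examples are $\Theta(z/\eps)$ for fixed $\Theta\in C_0^\infty(\mathbb C^\nu)$. Integration by parts gives
\begin{equation}\label{eq:bump}
\|\widehat\chi(\xi)\|_{\rm op}\lesssim_N\eps^n(1+\eps\lambda_\xi)^{-N},
\end{equation}
so $\|\widehat\chi\|_{\ell^1}\lesssim1$ by Weyl's law. Consequently
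\begin{equation}\label{eq:module}
\|\F(\chi K)\|_{\ell^q}\lesssim\|\widehat K\|_{\ell^q},\qquad2\le q\le\infty .
\end{equation}
For $q=2$ this is Plancherel's identity. For $q=\infty$ it is dual to the fact that the Fourier algebra $\F^{-1}\ell^1$ is a Banach algebra under pointwise multiplication \cite{Ey}. The other cases follow by interpolation.

\begin{lem}\label{lem:diff}
Let $2\le q\le\infty$, $N\in\N$ and $R\ge1$.
\begin{enumerate}
\item $\omega^q_{j,l}(\sigma)\lesssim\sup\{\|\sigma(\xi)\|_{\rm op}:\psi_j(\lambda_\xi)\ne0\}$.
\item If $\|\D^\alpha\sigma(\xi)\|_{\rm op}\le(R/\jp\xi)^{|\alpha|}$ for $|\alpha|\le N$, then $\|\sigma\|_{\B^N_{q,q}}\lesssim R^N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $l\le j$ the function $\psi_l(2^j\rho)$ is a $2^{l-j}$-bump. Apply \eqref{eq:module} and Weyl's law.

(2) The term $l=0$ is covered by (1). The symbol $\D^\beta\psi_j(\lambda_\xi)$ has norm at most $\|z^\beta\Psi_j\|_1\lesssim2^{-j|\beta|}$, and it vanishes unless $\jp\xi\approx2^j$. Hence \eqref{eq:leibniz} and Weyl's law give
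\[
\|\D^\alpha\widehat K_j\|_{\ell^q}\lesssim R^N2^{-jN+jn/q},\qquad|\alpha|=N .
\]
For $1\le l\le j$ the multinomial theorem yields
\[
2^{(l-j)N}\psi_l(2^j\rho)=\sum_{|\alpha|=N}\chi_{\alpha,l}\,z^\alpha,\qquad
\chi_{\alpha,l}=\frac{N!}{\alpha!}\,2^{(l-j)N}\frac{\bar z^\alpha}{|z|^{2N}}\,\psi_l(2^j\rho).
\]
The $\chi_{\alpha,l}$ are $2^{l-j}$-bumps whose supports have bounded overlap in $l$. So the inequality
\[
\Big(\sum_{l=1}^j\|\F(\chi_{\alpha,l}K)\|_{\ell^q}^q\Big)^{1/q}\lesssim\|\widehat K\|_{\ell^q}
\]
holds for $q=2$ by Plancherel's identity, for $q=\infty$ by \eqref{eq:module}, and in between by interpolation. Apply it to $K=z^\alpha K_j$ and sum over $\alpha$.
\end{proof}

\subsection{The pieces of the operator}
For the rest of this section let $1\le p<2$, $s=n(\frac1p-\frac12)$ and $q>n/s$, and put
\begin{equation}\label{eq:exponents}
\frac1u=\frac12+\frac1q,\qquad\delta=s-\frac nq=n\Big(\frac1p-\frac1u\Big)>0 .
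\end{equation}
Then $p<u\le2$. Write $\omega_{j,l}=\omega^q_{j,l}(\sigma_A)$ and $T_{j,l}f=f*K_{j,l}$, so that $AP_j=\sum_{l=0}^jT_{j,l}$.

\begin{lem}\label{lem:pieces}
Let $0\le l\le j$. If $Q\in\Q_{j-l}$, then $T_{j,l}(f\one_Q)$ is supported in $Q^*$. Moreover,
\begin{align}
\|T_{j,l}f\|_2&\le2^{jn/q}\omega_{j,l}\|f\|_u,\label{eq:u2}\\
\|T_{j,l}f\|_2&\lesssim2^{jn/q}\omega_{j,l}\Big(\sum_{Q\in\Q_{j-l}}\|f\|_{L^u(Q)}^2\Big)^{1/2},\label{eq:u2loc}
\end{align}
and $\|\sigma_A\|_{\ell^\infty}\lesssim\|\sigma_A\|_{\B^s_{q,\infty}}$.
\end{lem}

\begin{proof}
The kernel $K_{j,l}$ is supported in $\{\rho\le2^{1+l-j}\}$, which gives the first claim. Next, $\|\widehat K_{j,l}\widehat f\|_{\ell^2}\le\|\widehat K_{j,l}\|_{\ell^q}\|\widehat f\|_{\ell^{u'}}$ gives \eqref{eq:u2}, and \eqref{eq:u2loc} follows by bounded overlap. Since $\|f\|_{L^u(Q)}\le|Q|^{1/q}\|f\|_{L^2(Q)}$, the norm of $T_{j,l}$ on $L^2$ is $\lesssim2^{ln/q}\omega_{j,l}=2^{-l\delta}2^{ls}\omega_{j,l}$. Summing over $l$ bounds $\psi_j(\lambda_\xi)\sigma_A$ uniformly in $j$.
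\end{proof}

Since $\rho(x^{-1})=\rho(x)$, the symbols of $A$ and $A^*$ have the same numbers $\omega_{j,l}$. All statements about exponents larger than $2$ therefore follow by duality.

\subsection{Proof of Theorem \ref{thm:1}(1)}
Here $s=n/2$ and $\delta=n/u'$. Constants may depend on $C$ in \eqref{eq:cond1} and on the sequence $(a_l)$, which is bounded. By Lemma \ref{lem:pieces}, the operators $A_J=\sum_{j\le J}AP_j$ are uniformly bounded on $L^2$. It suffices to prove that they are uniformly of weak type $(1,1)$; interpolation and duality do the rest.

Let $H_{j,l}=T_{j,l}\tilde\Psi_j$ be the kernel of $T_{j,l}\tilde P_j$. We claim that
\begin{gather}
\|H_{j,l}\|_2\lesssim a_l2^{(j-l)n/2},\label{eq:H2}\\
\int_{\rho>\tau}|H_{j,l}|\lesssim2^{-ln/2}(2^j\tau)^{-1}\qquad\text{for }\tau\ge2^{2+l-j}.\label{eq:tail}
\end{gather}
The first bound follows from \eqref{eq:u2} and $\|\tilde\Psi_j\|_u\lesssim2^{jn/u'}$. On $\{\rho>\tau\}$ we have $H_{j,l}=T_{j,l}(\tilde\Psi_j\one_{\rho>\tau/2})$, and by \eqref{eq:u2} and \eqref{eq:kernel} this function has $L^2$ norm $\lesssim2^{(j-l)n/2}(2^j\tau)^{-n/2-1}$. The Cauchy--Schwarz inequality on dyadic annuli gives \eqref{eq:tail}.

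Let $\|f\|_1=1$. We must show that $|\{|A_Jf|>t\}|\lesssim1/t$, and since $|G|=1$ we may assume that $t$ is large. The Calder\'on--Zygmund decomposition gives $f=f_0+\sum_Qb_Q$, with $b_Q$ supported in pairwise disjoint dyadic cubes $Q$, and
\[
\|f_0\|_2^2\lesssim t,\qquad\int b_Q=0,\qquad\|b_Q\|_1\lesssim t|Q|,\qquad\sum|Q|\le1/t .
\]
Let $\Omega=\bigcup Q^*$ and $B_k=\sum_{k(Q)=k}b_Q$. Then $|\Omega|\lesssim1/t$, $\sum_k\|B_k\|_1\lesssim1$, and
\begin{equation}\label{eq:density}
\int_V\sum_{k\ge i}|B_k|\lesssim t|V|\qquad\text{for every ball $V$ of radius at least }2^{-i}.
\end{equation}
We write $A_Jf=A_Jf_0+E_0+E_1+E_2+E_3$, where $E_0=\sum_{j\le J}AP_j\sum_{k\ge j}B_k$. The remaining terms $T_{j,l}\tilde P_jB_k$, with $k<j\le J$ and $0\le l\le j$, are distributed according to $m=l-j+k$:
\[
E_1:\ m\le0,\qquad E_2:\ m\ge1,\ l<2^{\delta m/2},\qquad E_3:\ m\ge1,\ l\ge2^{\delta m/2}.
\]
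By Chebyshev's inequality it is enough to prove
\[
\|E_0\|_2^2+\|E_2\|_2^2\lesssim t,\qquad\|E_1\|_{L^1(G\setminus\Omega)}+\|E_3\|_1\lesssim1 .
\]

\emph{The term $E_0$.} By \eqref{eq:kernel} and \eqref{eq:density}, $\|P_j\sum_{k\ge j}B_k\|_\infty\lesssim t$. The cancellation of $b_Q$ and the gradient bound in \eqref{eq:kernel} give $\|P_jB_k\|_1\lesssim2^{j-k}\|B_k\|_1$ for $k\ge j$. The Fourier supports have bounded overlap in $j$, so
\[
\|E_0\|_2^2\lesssim\sum_j\Big\|P_j\sum_{k\ge j}B_k\Big\|_2^2\lesssim t\sum_j\sum_{k\ge j}2^{j-k}\|B_k\|_1\lesssim t .
\]

\emph{The term $E_1$.} As $m\le0$, we may use \eqref{eq:tail} with $\tau=2^{2-k}$. This gives
\[
\|E_1\|_{L^1(G\setminus\Omega)}\lesssim\sum_k\sum_{j>k}\sum_l2^{-ln/2}2^{k-j}\|B_k\|_1\lesssim1 .
\]

\emph{The term $E_2$.} Put $h=\tilde P_jB_k$. Since $j>k>j-l$, \eqref{eq:kernel} and \eqref{eq:density} imply
\[
\|h\|_\infty\lesssim t2^{(j-k)n},\qquad\|h\|_{L^1(R)}\lesssim t2^{(l-j)n}\quad(R\in\Q_{j-l}),\qquad\|h\|_1\lesssim\|B_k\|_1 .
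\]
Now $\|h\|_{L^u(R)}^2\le\|h\|_\infty^{2/u'}\|h\|_{L^1(R)}^{1+2/q}$ and $\frac2{u'}+\frac2q=1$. Hence \eqref{eq:u2loc} yields
\[
\|T_{j,l}h\|_2^2\lesssim2^{2jn/q-ln}\,2^{2(j-k)\delta}\,2^{2(l-j)n/q}\,t\|B_k\|_1=2^{-2\delta m}\,t\|B_k\|_1 .
\]
For fixed $m$ and $l$ we have $j=k+l-m$, so the Fourier supports of the terms have bounded overlap in $k$. Their sum over $k$ thus has $L^2$ norm $\lesssim2^{-\delta m}t^{1/2}$. Counting the values of $l$, we get $\|E_2\|_2\lesssim\sum_{m\ge1}2^{\delta m/2}2^{-\delta m}t^{1/2}\lesssim t^{1/2}$.

\emph{The term $E_3$.} Let $\eta_m=(\sum_{l\ge2^{\delta m/2}}a_l^2)^{1/2}$. By \eqref{eq:dini} and Cauchy condensation, $\sum_m\eta_m<\infty$. For fixed $k$ and $m$, the terms of $E_3$ add up to $B_k*H$, where $H=\sum_lH_{k+l-m,l}$ and all indices satisfy $l>m$ and $l\ge2^{\delta m/2}$. The Fourier supports have bounded overlap in $l$, so \eqref{eq:H2} gives $\|H\|_2\lesssim2^{(k-m)n/2}\eta_m$. With $\tau=2^{2+m-k}$, we use Cauchy--Schwarz on $\{\rho\le\tau\}$ and \eqref{eq:tail} on the complement to get
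\[
\|H\|_1\lesssim\eta_m+\sum_{l>m}2^{-l}\le\eta_m+2^{-m}.
\]
Therefore $\|E_3\|_1\lesssim\sum_m(\eta_m+2^{-m})\sum_k\|B_k\|_1\lesssim1$. \qed

\subsection{An inequality on the dyadic tree}
The following lemma is the source of the two restrictions on $v$ in Theorem \ref{thm:2}.

\begin{lem}\label{lem:tree}
Let $1<p<u\le2$, $p\le r\le p'$ and $i\ge0$. Let $(c_R)_{R\in\Q_i}$ and $(a_k)_{0\le k\le i}$ be non-negative, let $0\le\Gamma\in L^{p',r'}(G)$, and put
\[
\Lambda_Q=\Big(\sum_{R\in\Q_i,\ R\subset Q}c_R^u\Big)^{1/u}.
\]
Then, with a constant independent of $i$,
\begin{equation}\label{eq:tree}
\sum_{k=0}^ia_k2^{-kn/p'}\sum_{Q\in\Q_k}\Lambda_Q\inf_Q\Gamma\lesssim\|a\|_{\ell^r}\|c\|_{\ell^p}\|\Gamma\|_{L^{p',r'}} .
\end{equation}
\end{lem}

\begin{proof}
For every cube $Q$ of generation less than $i$, choose a child $Q^h$ on which $\Lambda$ is largest. Call it heavy, and call the other children $Q'$ light. By concavity of $t^{p/u}$, and since $\Lambda_{Q'}\le\Lambda_{Q^h}$,
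\[
\Lambda_Q^p=\Big(\Lambda_{Q^h}^u+\sum_{Q'}\Lambda_{Q'}^u\Big)^{p/u}\le\Lambda_{Q^h}^p+\frac pu\sum_{Q'}\Lambda_{Q'}^p .
\]
So replacing $Q$ by its children increases the sum of the $\Lambda^p$ by at least $(1-\frac pu)\sum_{Q'}\Lambda_{Q'}^p$. Telescoping, we obtain
\[
\sum_{Q\in\Q_0}\Lambda_Q^p+\Big(1-\frac pu\Big)\sum_{Q\text{ light}}\Lambda_Q^p\le\|c\|_{\ell^p}^p .
\]
The cubes of generations $0,\dots,i$ split into chains $\mathcal C$. Each chain starts at a top cube $Q_{\mathcal C}$, which is light or lies in $\Q_0$, and descends through heavy children. We have just shown that $\sum_{\mathcal C}\Lambda_{Q_{\mathcal C}}^p\lesssim\|c\|_{\ell^p}^p$.

Let $\gamma_Q$ be $\inf_Q\Gamma$ rounded down to an integer power of $2$, with $\gamma_Q=0$ if the infimum is zero. Since $\Lambda_Q\le\Lambda_{Q_{\mathcal C}}$ on $\mathcal C$, H\"older's inequality reduces \eqref{eq:tree} to
\begin{equation}\label{eq:chains}
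\Big(\sum_{\mathcal C}Y_{\mathcal C}^{p'}\Big)^{1/p'}\lesssim\|a\|_{\ell^r}\|\Gamma\|_{L^{p',r'}},\qquad
Y_{\mathcal C}=\sum_{Q\in\mathcal C}a_{k(Q)}2^{-k(Q)n/p'}\gamma_Q .
\end{equation}

The value of $\gamma$ does not decrease from parent to child. Call $Q$ a stopping cube if $\gamma_Q$ is larger than the value at its parent. Each chain splits into runs on which $\gamma$ is constant, and each run starts at the top or at a stopping cube. Put $\tilde a_k=\sum_{m=0}^{i-k}2^{-mn/p'}a_{k+m}$, so that $\|\tilde a\|_{\ell^r}\lesssim\|a\|_{\ell^r}$. A run starting at $Q$ contributes $\lesssim\tilde a_{k(Q)}|Q|^{1/p'}\gamma_Q$ to $Y_{\mathcal C}$.

For $m\in\Z$, a chain $\mathcal C$ contains at most one stopping cube with $\gamma_Q=2^m$. Let $V_{\mathcal C,m}$ be its measure, or $0$ if there is none. The cubes of a chain have distinct generations, so H\"older's inequality gives
\[
Y_{\mathcal C}\lesssim\tilde a_{k(Q_{\mathcal C})}|Q_{\mathcal C}|^{1/p'}\gamma_{Q_{\mathcal C}}
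+\|\tilde a\|_{\ell^r}\Big(\sum_m2^{mr'}V_{\mathcal C,m}^{r'/p'}\Big)^{1/r'} .
\]
The $p'$-th powers of the first terms sum to at most
\[
\sum_k\tilde a_k^{p'}\sum_{Q\in\Q_k}|Q|\gamma_Q^{p'}\le\|\tilde a\|_{\ell^{p'}}^{p'}\|\Gamma\|_{p'}^{p'}\lesssim\|a\|_{\ell^r}^{p'}\|\Gamma\|_{L^{p',r'}}^{p'},
\]
because $r\le p'$ and $r'\le p'$. For the second terms, note that no stopping cube with $\gamma_Q=2^m$ descends from another one with the same value. These cubes are therefore disjoint subsets of $\{\Gamma\ge2^m\}$. Minkowski's inequality in $\ell^{p'/r'}$ yields
\[
\Big(\sum_{\mathcal C}\Big(\sum_m2^{mr'}V_{\mathcal C,m}^{r'/p'}\Big)^{p'/r'}\Big)^{1/p'}
\le\Big(\sum_m2^{mr'}|\{\Gamma\ge2^m\}|^{r'/p'}\Big)^{1/r'}\approx\|\Gamma\|_{L^{p',r'}} .
\]
This proves \eqref{eq:chains}.
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{thm:2}}\label{sec:proof2}
By the nesting of the sequence and Lorentz spaces we may assume $v=r\in[p,p']$. Let $\|\sigma_A\|_{\B^s_{q,r}}=1$, let $f$ be a trigonometric polynomial, and let $g\in L^\infty(G)$. By duality it suffices to show that
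\begin{equation}\label{eq:goal}
|(Af,g)|\lesssim\|f\|_p\|g\|_{L^{p',r'}} .
\end{equation}
Put $f_j=\tilde P_jf$ and $g_j=\tilde P_jg$, and let $F_j$ equal $\sup_Q|f_j|$ on each $Q\in\Q_j$. Since $f_j=f_j*\Phi_{j+2}$, estimate \eqref{eq:kernel} gives $F_j\lesssim Mf_j$. Define
\[
S_j=\Big(\sum_{i\le j}F_i^2\Big)^{1/2},\qquad S=\sup_jS_j,\qquad h_j=S_j-S_{j-1}\ge0,
\]
with $S_{-1}=0$. The functions $S_j$ and $h_j$ are constant on the cubes of $\Q_j$. By \eqref{eq:LP},
\begin{equation}\label{eq:S}
\Big(\sum_j\|h_j\|_p^p\Big)^{1/p}\le\|S\|_p\lesssim\|f\|_p .
\end{equation}
We have $(Af,g)=\sum_j\sum_{l\le j}(T_{j,l}f_j,g_j)$, so Lemma \ref{lem:pieces} gives
\begin{equation}\label{eq:form}
|(Af,g)|\le\sum_j\sum_{l=0}^j2^{jn/q}\omega_{j,l}\sum_{Q\in\Q_{j-l}}\|F_j\|_{L^u(Q)}\|g_j\|_{L^2(Q^*)} .
\end{equation}
At points where $S_j>2S_{j-l}$ we have $F_j\le S_j\le2(S_j-S_{j-l})$. Hence
\[
F_j\le F_{j,l}+2\sum_{m=0}^{l-1}h_{j-m},\qquad F_{j,l}=F_j\one_{\{S_j\le2S_{j-l}\}} .
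\]
Let $\Sigma_1$ and $\Sigma_2$ be the contributions of these two terms to \eqref{eq:form}.

\emph{The sum $\Sigma_1$.} By H\"older's inequality on $Q$ and $\omega_{j,l}\le2^{-ls}$,
\[
\Sigma_1\lesssim\sum_l2^{-l\delta}Z_l,\qquad Z_l=\sum_{j\ge l}\sum_{Q\in\Q_{j-l}}\|F_{j,l}\|_{L^2(Q)}\|g_j\|_{L^2(Q^*)} .
\]
Let $S_Q$ be the value of $S_{k(Q)}$ on $Q$. Cubes with $S_Q=0$ contribute nothing and are omitted. The Cauchy--Schwarz inequality gives
\[
Z_l^2\le\Big(\sum_{j\ge l}\sum_{Q\in\Q_{j-l}}S_Q^{p-2}\int_QF_{j,l}^2\Big)
\Big(\sum_{j\ge l}\sum_{Q\in\Q_{j-l}}S_Q^{2-p}\int_{Q^*}|g_j|^2\Big).
\]
Where $F_{j,l}\ne0$ we have $S_Q^{p-2}\le2^{2-p}S_j^{p-2}$. Moreover,
\[
\sum_{j:\,S_j>0}(S_j^2-S_{j-1}^2)S_j^{p-2}\le\int_0^{S^2}t^{p/2-1}\dd t=\frac2pS^p .
\]
So the first factor is $\lesssim\|S\|_p^p$. On $Q^*$ we have $S_Q^{2-p}\lesssim M(S^{2-p})$. By bounded overlap, the second factor is
\[
\lesssim\int M(S^{2-p})\sum_j|g_j|^2\le\|M(S^{2-p})\|_{\frac p{2-p}}\Big\|\sum_j|g_j|^2\Big\|_{\frac{p'}2}\lesssim\|S\|_p^{2-p}\|g\|_{p'}^2,
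\]
where we used $p/(2-p)>1$ and \eqref{eq:LP}. Thus $\Sigma_1\lesssim\|f\|_p\|g\|_{p'}\lesssim\|f\|_p\|g\|_{L^{p',r'}}$.

\emph{The sum $\Sigma_2$.} Let $\Gamma_j=(M|g_j|^2)^{1/2}$, so that $\|g_j\|_{L^2(Q^*)}\lesssim2^{-kn/2}\inf_Q\Gamma_j$ for $Q\in\Q_k$. Fix $j>m\ge0$ and put $i=j-m$. Only $l>m$ occurs, that is, $k=j-l<i$. Take $c_R=\|h_i\|_{L^p(R)}$ for $R\in\Q_i$. Since $h_i$ is constant on each $R$, we have $\|h_i\|_{L^u(Q)}\approx2^{i\delta}\Lambda_Q$. With $a_k=2^{ls}\omega_{j,l}$, the relations \eqref{eq:exponents} and $s-\frac n2=-\frac n{p'}$ give
\[
2^{jn/q}\omega_{j,l}\,2^{i\delta}\,2^{-kn/2}=2^{-m\delta}a_k2^{-kn/p'} .
\]
As $\|a\|_{\ell^r}\le1$, Lemma \ref{lem:tree} followed by H\"older's inequality and \eqref{eq:S} yields
\[
\Sigma_2\lesssim\sum_m2^{-m\delta}\sum_{j>m}\|h_{j-m}\|_p\|\Gamma_j\|_{L^{p',r'}}
\lesssim\|f\|_p\Big(\sum_j\|\Gamma_j\|_{L^{p',r'}}^{p'}\Big)^{1/p'} .
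\]
By Minkowski's inequality in $\ell^{p'/r'}$, the last factor is
\[
\lesssim\Big(\sum_{m\in\Z}2^{mr'}\Big(\sum_j|\{\Gamma_j\ge2^m\}|\Big)^{r'/p'}\Big)^{1/r'}\approx\|(\Gamma_j)_j\|_{L^{p',r'}(G\times\N_0)} .
\]
The sublinear map $g\mapsto(\Gamma_j)_j$ is bounded from $L^\infty(G)$ to $L^\infty(G\times\N_0)$. It is of weak type $(2,2)$, because
\[
\sum_j|\{\Gamma_j>t\}|\lesssim t^{-2}\sum_j\|g_j\|_2^2\lesssim t^{-2}\|g\|_2^2 .
\]
Since $2<p'<\infty$, the Marcinkiewicz theorem shows that it maps $L^{p',r'}(G)$ to $L^{p',r'}(G\times\N_0)$. This proves \eqref{eq:goal}. \qed

\begin{rem}
This proof uses only dyadic cubes, \eqref{eq:kernel}, \eqref{eq:LP} and Lemma \ref{lem:pieces}. It therefore works on $\R^n$ as well, after keeping finitely many $j,l$ and dilating so that $j>l$. It shows that a multiplier $\sigma$ with $\sup_{t>0}\|\psi_1(|\cdot|)\sigma(t\,\cdot)\|_{B^s_{q,v}(\R^n)}<\infty$ maps $L^p$ to $L^{p,r}$ when $q>n/s$ and $v\le\min\{r,p'\}$. For $q\ge2$ the Sobolev space $L^q_s$ embeds in $B^s_{q,q}$, and for $p<4/3$ we may lower $q$ so that $n/s<q\le p'$. Hence for $1<p<4/3$ the critical Sobolev condition implies weak type $(p,p)$. In this range, that answers the question on weak $L^p$ bounds raised in \cite[Section 4]{GHHN}.
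\end{rem}

\section{Sharpness of the conditions}\label{sec:sharp}

Each class of symbols in Section \ref{sec:results} is a Banach space under its natural norm, and the evaluations $\sigma\mapsto\sigma(\xi)$ are continuous on it. If all its elements give bounded operators $L^p\to L^{p,r}$, then the operator norm is controlled by the norm of the symbol. This follows from the closed graph theorem, which also applies to the quasi-Banach target $L^{1,\infty}$. It is therefore enough to disprove uniform estimates.

\subsection{Proof of Theorem \ref{thm:1}(2)}\label{sec:random}
Let $U_\xi\in\mathrm U(d_\xi)$ be independent and Haar distributed. Put $\sigma(\xi)=c_\xi U_\xi$, where $c_\xi=2^{-in/2}a_{i+1}$ if $2^i\le\jp\xi<2^{i+1}$ with $0\le i<L$, and $c_\xi=0$ if $\jp\xi\ge2^L$. By Lemma \ref{lem:diff}(1) and monotonicity,
\begin{equation}\label{eq:random}
\omega^q_{j,l}(\sigma)\lesssim2^{-jn/2}a_j\le2^{-ln/2}a_l,\qquad l\le j,
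\end{equation}
uniformly in $L$ and $(U_\xi)$. We have $\|\Phi_L\|_1\lesssim1$ and
\[
K(x):=\op(\sigma)\Phi_L(x)=\sum_{[\xi]}d_\xi c_\xi\trace(\xi(x)U_\xi).
\]
For fixed $x$ the traces are independent and rotation invariant. Their absolute values have second moment $1$ and fourth moment at most $2$. Hence $\mathbb E|K(x)|^2=W:=\sum d_\xi^2c_\xi^2$ and $\mathbb E|K(x)|^4\le2W^2$. By the Paley--Zygmund inequality, $|K(x)|^2\ge W/2$ with probability at least $1/8$. By Fubini's theorem, for some choice of $(U_\xi)$ this holds on a subset of $G$ of measure at least $1/8$. The weak type $(1,1)$ norm of $\op(\sigma)$ is then $\gtrsim W^{1/2}$. By Weyl's law and $\sum a_l^2=\infty$, we have $W\to\infty$ as $L\to\infty$. \qed

For $a_l\equiv1$, the first inequality in \eqref{eq:random} shows that these symbols are bounded in $\B^{n/2}_{q,1}$. So this class does not imply weak type $(1,1)$ either.

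\subsection{Rudin--Shapiro kernels}
For the rest of this section $p,q,r,s$ are as in Theorem \ref{thm:2}. For $t\in\N_0$ with binary digits $t_i$, let $e(t)=(-1)^{\sum t_it_{i+1}}$. The classical bound for the Rudin--Shapiro polynomials \cite{Ru} is
\[
\Big|\sum_{2^{m-1}\le t<2^m}e(t)\zeta^t\Big|\le2^{m/2},\qquad|\zeta|=1 .
\]
Extend $e$ to $\N_0^n$ as a product over the coordinates. From the definition,
\begin{equation}\label{eq:selfsim}
e(x+t)=e(x)e(t)\qquad\text{for }x\in2^{m+1}\N_0^n,\quad t\in[0,2^m)^n\cap\Z^n .
\end{equation}
For $m\ge1$ define $\mu_m=2^{-mn/p}e\,\one_{I_m}$ on $\Z^n$, where $I_m=[2^{m-1},2^m)^n\cap\Z^n$. Then $\|\widehat\mu_m\|_\infty\le2^{-ms}$. Let $\mathcal N(\mu)$ be the norm of convolution with $\mu$ from $\ell^p(\Z^n)$ to $\ell^{p,r}(\Z^n)$.

\begin{lem}\label{lem:RS}
Given $w_1,\dots,w_L\ge0$, there are signs such that $\mu=\sum\pm w_m\mu_m$ satisfies $\mathcal N(\mu)\gtrsim\|w\|_{\ell^{\min\{r,p'\}}}$, with a constant independent of $L$ and $w$.
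\end{lem}

\begin{proof}
For all signs, $|\mu|=w_m2^{-mn/p}$ on the set $I_m$ of cardinality $2^{(m-1)n}$. Testing on a point mass gives $\mathcal N(\mu)\ge\|\mu\|_{\ell^{p,r}}\gtrsim\|w\|_{\ell^r}$.

Next let $D=[0,2^{L+2})^n\cap\Z^n$. Let $X_m$ consist of the points of $D$ all of whose coordinates are congruent to $2^{m+1}$ modulo $2^{m+2}$. The sets $X_1,\dots,X_L$ are disjoint, $\#X_m=2^{(L-m)n}$, and $X_m+I_m\subset D$. Put $f_m=2^{mn/p}e\one_{X_m}$ and $g=e\one_D$. By \eqref{eq:selfsim},
\[
(f_m*\mu_m,g)=\#X_m\,\#I_m=2^{(L-1)n}.
\]
Choose $c_m\ge0$ with $\|c\|_{\ell^p}=1$ and $\sum c_mw_m=\|w\|_{\ell^{p'}}$. Let $f=\sum\pm c_mf_m$, with the same signs as in $\mu$. The average of $(f*\mu,g)$ over all signs is $2^{(L-1)n}\|w\|_{\ell^{p'}}$, while $\|f\|_{\ell^p}=2^{Ln/p}$ and $\|g\|_{\ell^{p',r'}}\lesssim2^{Ln/p'}$. So $\mathcal N(\mu)\gtrsim\|w\|_{\ell^{p'}}$ for some choice of signs.
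\end{proof}

\subsection{Transfer to the group}
We place these kernels in a small neighbourhood of the identity, as in transference arguments of de Leeuw type.

\begin{lem}\label{lem:transfer}
For $\mu=\sum_{m=1}^L\pm w_m\mu_m$ there is a symbol $\sigma$ on $\Gh$ with
\[
2^{ls}\omega^q_{j,l}(\sigma)\lesssim\sum_mw_m2^{-s|l-m|},\qquad\|\op(\sigma)\|_{L^p\to L^{p,r}}\gtrsim\mathcal N(\mu),
\]
where the constants do not depend on $L$, $w$ or the signs.
\end{lem}

\begin{proof}
Identify $\mathfrak g$ with $\R^n$ so that the density of Haar measure in exponential coordinates equals $1$ at the origin. For compactly supported $h$ on $\R^n$ and small $\eps$, define $h^\eps(\exp\eps X)=h(X)$ near the identity and $h^\eps=0$ elsewhere. Put $h_\eps=\eps^{-n}h^\eps$.

As $\eps\to0$, we have $\eps^{-1}\log(\exp(-\eps Y)\exp(\eps X))\to X-Y$ locally uniformly. Let $\kappa$ be continuous with compact support, and let $h$ be supported in a fixed ball. Then
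\begin{equation}\label{eq:blowup}
h^\eps*\kappa_\eps=(V_\eps h)^\eps,
\end{equation}
where $V_\eps h$ is supported in a fixed ball and the integral kernel of $V_\eps$ tends uniformly to $\kappa(X-Y)$. It follows that
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\|\F\kappa_\eps\|_{\ell^\infty}\le C_G\|\widehat\kappa\|_{L^\infty(\R^n)} .
\end{equation}
Indeed, suppose $\kappa_\eps$ is supported in $\{\rho\le R\eps\}$, and split a function in $L^2(G)$ along the cubes of $\Q_k$ with $R\eps\le2^{-k}<2R\eps$. The convolutions of the pieces with $\kappa_\eps$ have bounded overlap, independently of $R$. After a left translation, each piece has the form $h^\eps$ with $h$ supported in a ball depending only on $R$, and \eqref{eq:blowup} applies.

Fix $0\le\theta\in C_0^\infty((-\frac1{10},\frac1{10})^n)$ with integral $1$, and set
\[
\kappa_m=\sum_{t\in\Z^n}\mu_m(t)\theta(\cdot-t),\qquad
\sigma_m=\F\big((\kappa_m)_\eps*\theta_\eps\big),\qquad\sigma=\sum\pm w_m\sigma_m .
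\]
Then $\|\widehat\kappa_m\|_\infty\le2^{-ms}$. On the support of $(\kappa_m)_\eps$, the function $z^\gamma$ agrees with $(2^m\eps)^{|\gamma|}$ times a $2^m\eps$-bump. Also, $\eps^{n-|\beta|}z^\beta\theta_\eps$ is an $\eps$-bump. For $\eps$ small enough, depending on $L$, we obtain from \eqref{eq:module}, \eqref{eq:limsup} and \eqref{eq:bump} that
\[
\|\D^\gamma\F(\kappa_m)_\eps\|_{\ell^\infty}\lesssim2^{-ms}(2^m\eps)^{|\gamma|},\qquad
\|\D^\beta\F\theta_\eps(\xi)\|_{\rm op}\lesssim\eps^{|\beta|}(1+\eps\lambda_\xi)^{-n}.
\]
By \eqref{eq:leibniz}, $\|\D^\alpha\sigma_m(\xi)\|_{\rm op}\lesssim2^{-ms}(2^m/\jp\xi)^{|\alpha|}$ for $|\alpha|\le n$. Lemma \ref{lem:diff} gives $\omega^q_{j,l}(\sigma_m)\lesssim2^{-ms}\min\{1,2^{(m-l)n}\}$. Since $n\ge2s$, the first assertion follows.

Choose finitely supported $f,g$ on $\Z^n$ with $\|f\|_{\ell^p}=\|g\|_{\ell^{p',r'}}=1$ and $|(f*\mu,g)|\gtrsim\mathcal N(\mu)$. Put
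\[
F=\sum_xf(x)\theta(\cdot-x),\qquad H=\sum_yg(y)\one_{y+[-\frac12,\frac12)^n},\qquad\kappa=\sum\pm w_m\kappa_m .
\]
The function $\theta*\theta*\theta$ has integral $1$ and is supported in $(-\frac12,\frac12)^n$. Two applications of \eqref{eq:blowup} therefore show that
\[
\eps^{-n}(\op(\sigma)F^\eps,H^\eps)\longrightarrow(F*\kappa*\theta,H)=(f*\mu,g).
\]
Since $\|F^\eps\|_p\lesssim\eps^{n/p}$ and $\|H^\eps\|_{L^{p',r'}}\lesssim\eps^{n/p'}$, the second assertion holds for small $\eps$.
\end{proof}

\subsection{End of the proofs of Theorem \ref{thm:2} and Corollary \ref{cor:log}}
With $w_m=1$, Lemmas \ref{lem:RS} and \ref{lem:transfer} give symbols with $\|\sigma\|_{\B^s_{q,v}}\lesssim L^{1/v}$ and operator norm $\gtrsim L^{1/\min\{r,p'\}}$. Letting $L\to\infty$ shows that $v\le\min\{r,p'\}$ is necessary.

With $w_m=(1+m)^{-b}$ we get $\omega^q_{j,l}(\sigma)\lesssim2^{-ls}(1+l)^{-b}$ uniformly in $L$. The operator norms are unbounded if $b\min\{r,p'\}\le1$, and otherwise Theorem \ref{thm:2} applies. The choices $r=p$ and $r=\infty$ give Corollary \ref{cor:log}. \qed

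\section{Applications to Sobolev and difference conditions}\label{sec:appl}

\subsection{Sobolev conditions}
In our notation, the hypothesis of the H\"ormander theorem in \cite{Fi} implies that $\sigma$ is bounded and that, for some $s_0>n/2$,
\begin{equation}\label{eq:fischer}
\sup_j2^{j(s_0-n/2)}\|\rho^{s_0}K_j\|_2<\infty .
\end{equation}
Then $\|K_{j,l}\|_2\lesssim2^{jn/2-ls_0}$, where for $l=0$ we use the boundedness of $\sigma$. The Hausdorff--Young and H\"older inequalities give
\[
\omega^q_{j,l}(\sigma)\le2^{-jn/q}\|K_{j,l}\|_{q'}\lesssim2^{-l(s_0-n(\frac12-\frac1q))}.
\]
For $q>2$ close to $2$, this is \eqref{eq:cond1} with exponentially decaying $a_l$. Hence Theorem \ref{thm:1} contains Fischer's theorem.

The inclusion is strict. Let $\sigma(\xi)=2^{-jn/2}j^{-1}U_\xi$ for $2^{j-1}<\lambda_\xi<2^{j+1}$ and $j=2,4,\dots$, with unitary $U_\xi$, and let $\sigma(\xi)=0$ otherwise. By Lemma \ref{lem:diff}(1), condition \eqref{eq:cond1} holds with $a_l=(1+l)^{-1}$. Averaging as in Section \ref{sec:random}, separately on each shell, we can choose the $U_\xi$ so that $\int_{\rho>1/2}|K_j|^2\gtrsim j^{-2}$ for large even $j$. Then \eqref{eq:fischer} fails for every $s_0>n/2$.

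\subsection{Proof of Corollary \ref{cor:int}}
By Lemma \ref{lem:diff}(2), $\sigma_A\in\B^N_{q,q}$ for all $2\le q\le\infty$.

(1) If $1<p<2$ and $s=n(\frac1p-\frac12)<N$, then $\B^N_{\infty,\infty}\subset\B^s_{\infty,p}$. Theorem \ref{thm:2} gives boundedness on $L^p$ and $L^{p'}$. The case $p=2$ is clear.

(2) For $N>n/2$ apply Theorem \ref{thm:1} with $q=\infty$ and $a_l=2^{-l(N-n/2)}$. For $N=n/2$ take the symbols of Section \ref{sec:random} with $a_l\equiv1$. The operators $\D^\alpha$ are local, and they are bounded on $\ell^\infty$ by \eqref{eq:module}. So $\|\D^\alpha\sigma(\xi)\|_{\rm op}\lesssim\jp\xi^{-n/2}$, and \eqref{eq:mikhlin} holds uniformly in $L$, while the weak type norms are unbounded.

(3) Here $s=N$ and $\frac1{p'}=\frac12-\frac Nn<\frac Nn$. Theorem \ref{thm:2} thus applies with $q=v=p'$ and $r=\infty$. \qed

\end{document}
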